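# A short proof of the invariance of the στ-pizza

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birbrair and Gabrielov attached a combinatorial object, the στ-pizza, to a normal pair of Hölder triangles, and proved that it is an outer bi-Lipschitz invariant. We give a short proof that includes the construction of σ and τ. It rests on one observation: the arcs nearest to an interval of arcs form an interval. No homeomorphism has to be constructed. Separately, we obtain their graph theorem for elementary pairs from an explicit formula.

## 1. Introduction

### Definitions

All sets and maps are germs at $0\in\mathbb R^n$, definable in a polynomially bounded o-minimal structure with field of exponents $\mathbb F$. Exponents range over $\mathbb F\cup\{\infty\}$, and affine functions extend to $\infty$ by continuity.

Arcs are parametrized by the distance to $0$. The *tangency order* $\langle a,b\rangle$ is the order in $t$ of $|a(t)-b(t)|$. It satisfies $\langle a,c\rangle\ge\min(\langle a,b\rangle,\langle b,c\rangle)$. For sets of arcs put
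$$\operatorname{ord}Z=\inf_{a,b\in Z}\langle a,b\rangle,\qquad \langle Z,Z'\rangle=\sup_{a\in Z,\ b\in Z'}\langle a,b\rangle .$$

A *normally embedded β-Hölder triangle* is an outer bi-Lipschitz image of $T_\beta=\{x\ge0,\ 0\le y\le x^\beta\}$, where $1\le\beta<\infty$. Let $T,T'$ be such triangles, with exponents $\beta,\beta'$ and boundary arcs $\gamma_1,\gamma_2$ and $\gamma_1',\gamma_2'$. Their sets of arcs $V,V'$ are linearly ordered from the first boundary arc to the second. A common arc is counted once in each. An *interval* is an order-convex subset, and we identify subtriangles with closed intervals.

Let $f=\operatorname{dist}(\cdot,T')$ on $T$ and $g=\operatorname{dist}(\cdot,T)$ on $T'$. For $a\in V\sqcup V'$, let $q(a)$ be the order of $f$ or $g$ along $a$. A *partner* of $a$ is an arc $a'$ of the other triangle with $\langle a,a'\rangle=q(a)$. The pair $(T,T')$ is *normal* if $\gamma_i$ and $\gamma_i'$ are partners of each other for $i=1,2$. This is the boundary condition of [BG].

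The following notions apply to both triangles.

- A *plateau* is a maximal interval on which $q$ is constant. The constant is its *value*.
- A subtriangle $I$ is *elementary* if the level sets of $q$ in $I$ are intervals. Its *width function*, defined on $q(I)$, is $\mu_I(s)=\operatorname{ord}\{a\in I:q(a)=s\}$.
- A *slice* is an elementary subtriangle with affine width function. It is *flat* if $q(I)$ is a point and *sloped* otherwise. It is *transversal* if $\mu_I(s)\equiv s$. In the degenerate case where $q$ is constant and at most $\beta$ on $V$, we also count the slice $V$ as transversal.
- A *minimal pizza* is given by *vertices* $\gamma_1=\lambda_0<\dots<\lambda_p=\gamma_2$ such that each $I_\ell=[\lambda_{\ell-1},\lambda_\ell]$ is a slice and no $I_\ell\cup I_{\ell+1}$ is a slice. Its *data* are the numbers $q_\ell=q(\lambda_\ell)$ and the functions $\mu_\ell=\mu_{I_\ell}$.
- The *pizza zone* of $\lambda_\ell$ consists of the arcs $a$ in the plateau of $\lambda_\ell$ with $\langle a,\lambda_\ell\rangle\ge\nu_\ell$. Here $\nu_0=\nu_p=\infty$, and otherwise $\nu_\ell=\max(\mu_\ell(q_\ell),\mu_{\ell+1}(q_\ell))$.
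- This zone is a *maximum zone* if $q_\ell\ge q_j$ for each neighbouring index $j$ and, when $\ell\in\{0,p\}$, also $q_\ell>\beta$.

The appendix compares this wording with that of [BG].

### Results

**Theorem A.** *Let $(T,T')$ be a normal pair.*

1. *The data and pizza zones do not depend on the choice of minimal pizzas.*
2. *For each maximum zone $M$ of $T$, of value $r$, exactly one maximum zone $\sigma(M)$ of $T'$ has value $r$ and satisfies $\langle M,\sigma(M)\rangle=r$. The map $\sigma$ is a bijection and preserves $\operatorname{ord}$. If $M=\{\gamma_i\}$, then $\sigma(M)=\{\gamma_i'\}$.*
3. *There is a canonical signed bijection $\tau$ between the non-transversal slices of $T$ and of $T'$, preserving $q(I)$ and $\mu_I$. Pair the ends of $I$ with those of $\tau(I)$, in the same order for the sign $+$ and in the opposite order for $-$. Then the zones $D,D'$ of paired ends have the same value $r$, and $\langle D,D'\rangle=r$. If $D$ is a maximum zone, then $D'=\sigma(D)$.*
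4. *Let $(S,S')$ be another normal pair. Suppose an outer bi-Lipschitz homeomorphism $H:T\cup T'\to S\cup S'$ maps $T$ to $S$ and $T'$ to $S'$, preserving orientations. Then the two pairs have the same στ-pizza: the same pizza data, the same $\sigma$, and the same signed $\tau$.*

We write $u\lesssim v$ if $u\le Cv$ near $0$ for some constant $C$, and $u\asymp v$ if $u\lesssim v\lesssim u$.

**Theorem B.** *Let $(T,T')$ be a normal pair with $\beta=\beta'$ and $T$ elementary. There is a bi-Lipschitz homeomorphism $h:T\to T'$ with $h(\gamma_i)=\gamma_i'$ and*
$$|h(w)-w|\asymp f(w)\asymp g(h(w)).$$
*The set $T\cup T'$ is outer bi-Lipschitz equivalent to $T\cup\operatorname{graph}f$ by a map fixing $T$, and to $T'\cup\operatorname{graph}g$ by a map fixing $T'$. The two triangles have the same width function.*

### Earlier work and what is new

Both theorems are due to Birbrair and Gabrielov. Theorem A is their main result [BG, Theorem 4.13], together with the construction of its ingredients (see Propositions 2.30, 4.4, 4.7 and 4.10 there). Theorem B is [BG, Theorem 3.20]. Their sequel [BG2] proves the converse of A(4), which we do not treat. Pizzas were introduced in [BFGG].

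The only earlier proof I know is that of [BG]. It starts from a straightening result of Gabrielov and Souza [GS, Proposition 2.20], which uses a bi-Lipschitz extension theorem. It proves Theorem B for one slice in six cases, and then in general by gluing and induction. It builds $\sigma$ and $\tau$ by applying these results to auxiliary pairs of triangles. A further argument recovers the signs from the unsigned data.

What is new here is the proof. Theorem A is proved without straightening, extension theorems or Theorem B. We match the two triangles along the minimal ultrametric balls that meet both, and $\sigma$, $\tau$ and the signs are all read from this one matching. Theorem B is proved without decomposing into slices.

Some ideas are borrowed. The equidistant arc in Lemma 1 comes from the proof of [BG, Lemma 3.5]. Lemma 3 recasts the simplification rules of [BFGG, §4]. Formula (7) is a one-sided version of McShane's formula [M]. No result of [BG] or [BG2] is used.

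## 2. Background

Besides basic o-minimality, we use three standard facts. None concerns the relation between two pizzas.

**(F1)** If $a\le b\le c$ in $V$, then $\langle a,c\rangle=\min(\langle a,b\rangle,\langle b,c\rangle)$. For $a,b\in V$ and any exponent $s\ge\langle a,b\rangle$, some $c$ between $a$ and $b$ has $\langle a,c\rangle=s$. Both statements are immediate in $T_\beta$. In particular, ultrametric balls meet $V$ and $V'$ in intervals.

**(F2)** The number $\langle a,b\rangle$ is the order along $a$ of the distance to $b$. So outer bi-Lipschitz maps preserve tangency orders. By definable choice, the order along $a$ of the distance to a triangle $Y$ is $\max_{b\subset Y}\langle a,b\rangle$. Thus partners exist, and for all $a,b\in V\sqcup V'$,
$$q(b)\ge\min(q(a),\langle a,b\rangle).\tag{1}$$

**(F3)** ([BFGG, §§2–3], restated for slices in [GS, Proposition 2.29].) Minimal pizzas exist. On an interval, $q$ takes all intermediate values, so it is monotone on an elementary triangle. On a sloped slice, $\mu$ is not constant. If $\tilde\lambda$ is the end where $\mu\circ q$ is largest, then $\langle a,\tilde\lambda\rangle=\mu(q(a))$ whenever $q(a)\ne q(\tilde\lambda)$.

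If instead $q(a)=q(\tilde\lambda)$, then $\langle a,\tilde\lambda\rangle\ge\mu(q(a))$ by definition. So the ultrametric inequality gives, in any sloped slice,
$$\langle a,b\rangle=\min\bigl(\mu(q(a)),\mu(q(b))\bigr)\qquad\text{if }q(a)\ne q(b).\tag{2}$$
By (1), the left side is at most $\min(q(a),q(b))$. Letting $q(b)\to q(a)$ shows that $\mu(s)\le s$ on a sloped slice.

## 3. Beads and runs

Let $N(J)$ be the set of all partners of arcs of $J$. Everything in Sections 3–5 is symmetric in $T$ and $T'$.

**Lemma 1.** *If $J$ is an interval, so is $N(J)$.*

*Proof.* Let $a'<c'<b'$, where $a',b'$ are partners of $a,b\in J$. Cut $T'$ along $c'$ into halves $T'_-\supset a'$ and $T'_+\supset b'$. The partners of a single arc form an interval. So it suffices to find an arc of $J$ with a partner in each half.

If neither $a$ nor $b$ is such an arc, then $\operatorname{dist}(\cdot,T'_-)-\operatorname{dist}(\cdot,T'_+)$ is negative along $a$ and positive along $b$. By the intermediate value theorem and curve selection, it vanishes along an arc between $a$ and $b$. By (F2), that arc has a partner in each half. ∎

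Put $B(a)=\{b\in V\sqcup V':\langle a,b\rangle\ge q(a)\}$. By (1), $q\ge q(a)$ on this ball. If $q$ is constant on it, call $a$ *stable* and call $B(a)$ a *bead*.

If $b\in B(a)$ has $q(b)>q(a)$, then each partner $b'$ of $b$ also lies in $B(a)$ and has $q(b')>q(a)$. So stability can be tested in one triangle: *$a\in V$ is stable exactly when $B(a)\cap V$ lies in the plateau of $a$.*

Every arc $b$ of a bead is stable, and $B(b)$ is that bead. Hence distinct beads are disjoint, and each meets both $V$ and $V'$ in a nonempty interval. For arcs in distinct beads, the tangency order depends only on the beads.

A *run* is a maximal interval of stable arcs.

**Lemma 2.** *If $R$ is a run, so is $N(R)$. These two runs meet the same beads, in the same or in the opposite order.*

*Proof.* By Lemma 1, $N(R)$ lies in a run $R'$. Likewise $N(R')$ is an interval of stable arcs. It contains $R$, so it equals $R$. Thus $R$ and $R'$ meet the same beads, and $R'=N(R)$.

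By Lemma 1 again, the two linear orders on these beads have the same intervals. They therefore have the same betweenness relation, so they are equal or opposite. ∎

The *sign* of $R$ is $+$ if the orders are equal, including when there is only one bead. Otherwise it is $-$.

**The degenerate case.** Suppose $q\equiv r\le\beta$ on $V$. Then $V$ lies in one bead. This bead contains $\gamma_1'$ and $\gamma_2'$, hence all of $V'$, so $q\equiv r\le\beta'$ on $V'$. Each triangle is one transversal slice without maximum zones, and Theorem A is trivial. We exclude this case in Sections 4 and 5.

## 4. Reading a pizza from its plateaus

Fix a minimal pizza. A plateau $P$ of value $r$ has a left and a right *exit*. We describe the right one.

- If $\gamma_2\in P$, the exit is *terminal*. Put $\lambda=\gamma_2$ and $m=\infty$.
- Otherwise, let $I$ be the last slice meeting $P$, called the *exit slice*. It is sloped. Choose $\lambda\in I\cap P$ and put $m=\mu_I(r)\le r$. The exit goes *up* or *down* according as $q>r$ or $q<r$ on the part of $I$ beyond $P$. Its *width function* is the affine function $\mu_I$.

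The *exit zone* is $E=\{a\in P:\langle a,\lambda\rangle\ge m\}$. It is a final segment of $P$, and $\operatorname{ord}E=m$. For a non-terminal exit, (F1) and (2) give
$$\langle a,x\rangle=\min\bigl(\langle a,\lambda\rangle,\ m,\ \mu_I(q(x))\bigr)\qquad(a\in P,\ x\in I\text{ beyond }P).\tag{3}$$

The direction, width function, number $m$ and zone of an exit do not depend on the pizza. Indeed, for $x$ just beyond $P$, the plateau of $x$ has order $\mu_I(q(x))$. By (3), an arc $a\in P$ lies in $E$ exactly when $\langle a,x\rangle\to m$ as $x$ approaches $P$.

We use subscripts $\pm$ for the two exits. Call $P$ *wide* if $\operatorname{ord}P<\min(m_-,m_+)$. Call $P$ *smooth* if it is not wide and its exits go one up and one down, with the same width function.

Note that $\operatorname{ord}P\le r$, strictly if $P$ is wide. This follows from $m\le r$ at a non-terminal exit, or from non-degeneracy if $P=V$.

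**Lemma 3.**

- (a) *A wide plateau $P$ contains exactly two vertices. They bound a flat slice of exponent $\operatorname{ord}P$, and their zones are the disjoint sets $E_-$ and $E_+$. Each is a maximum zone exactly when its exit does not go up.*
- (b) *A smooth plateau contains no vertex.*
- (c) *Any other plateau contains exactly one vertex. Its zone is the exit zone with the larger $m$; the two coincide if $m_-=m_+$. It is a maximum zone exactly when neither exit goes up.*

*Proof.* A plateau contains at most two vertices, because adjacent flat slices would merge into one slice.

Suppose $P$ contains two, bounding a flat slice $F$. If $\operatorname{ord}F\ge m_\pm$, then $F$ would merge with that exit slice without changing its width function. So $\operatorname{ord}P=\operatorname{ord}F<m_\pm$. Thus $P$ is wide, and the zones are as stated.

Suppose $P$ contains at most one vertex. Then one arc $\lambda$, the vertex if there is one, serves for both exits. The sets $E_\pm$ are nested and cover $P$, so $P$ is not wide. If there is no vertex, the exit slices coincide and $P$ is smooth. If there is a vertex, $P$ is not smooth, since otherwise the exit slices would merge. Its zone is $E_-\cap E_+$ by definition.

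The claims about maximum zones restate the definition, once we see that $q_0\ge q_1$ implies $q_0>\beta$, and likewise at the other end. If $q_0>q_1$, use $q_1\ge\mu_1(q_1)\ge\beta$. If $q_0=q_1$, the plateau $P$ of $\gamma_1$ is wide, so $q_0>\operatorname{ord}P\ge\beta$. ∎

Lemma 3 describes the data and zones without reference to the chosen pizza. This proves **A(1)**. It also shows that flat slices are non-transversal.

We now locate the stable arcs. A non-terminal exit is

- *blocked* if $m=r$ and $\mu_I\circ q>r$ on the part of $I$ beyond $P$;
- a *drop* if $I$ is transversal and the exit goes down;
- *open* if $I$ is non-transversal and the exit is not blocked.

A blocked exit goes up, since $\mu_I(s)\le s$. An upward exit into a transversal slice is blocked. So every non-terminal exit has exactly one of these types.

By (3), the ball $B(a)$ of an arc $a\in P$ reaches beyond an exit exactly when the exit is blocked and $a\in E$. Hence:

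> The set $P^\circ$ of stable arcs of $P$ is $P$ with the zones of its blocked exits removed. In particular, it is an interval, possibly empty.

The *core* of a sloped slice is the part where $q$ differs from both end values. The plateaus in cores are exactly the smooth ones. In a transversal core, each plateau equals the zone of its blocked exit, so no arc is stable. In a non-transversal core we have $\mu(s)<s$, because $s-\mu(s)$ is affine, nonnegative and not identically zero. There all exits are open and all arcs are stable.

**Lemma 4.** *Suppose $P^\circ\neq\emptyset$, and let $R$ be the run containing it. Moving towards a given exit of $P$, the following holds.*

| Exit | Behaviour of $R$ |
|---|---|
| open | $R$ continues beyond $P$, and $P^\circ$ meets $E$. |
| drop or terminal | $R$ ends with $P^\circ$ and has a last bead, which contains $E$. |
| blocked | $R$ ends with $P^\circ$ and has no last bead. Also $\langle a,\lambda\rangle\to r$ as $a\in P^\circ$ moves towards the exit. |

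*Proof.* Consider the right exit. If it is not blocked, $P^\circ$ is a final segment of $P$, so it meets $E$. Arcs just beyond $P$ are stable at an open exit, unstable at a drop, and absent at a terminal exit. In the last two cases $\operatorname{ord}E\ge r$, so $E$ lies in one bead.

If the exit is blocked, $P^\circ$ is followed by the unstable set $E$. Any $a\in P^\circ$ has $\langle a,\lambda\rangle<r$. For each $s$ strictly between these numbers, (F1) gives $b\in[a,\lambda]$ with $\langle b,\lambda\rangle=s$. Then $b\in P^\circ$, and $b$ lies in a later bead than $a$. ∎

## 5. Proof of Theorem A

The nonempty sets $P^\circ$ are the maximal intervals of stable arcs on which $q$ is constant. By Lemma 2, the rule
$$N(P^\circ)=P'^{\circ}$$
is therefore a value-preserving bijection between the plateaus of $V$ and of $V'$ that contain stable arcs. Call such $P,P'$ *matched*. Match their exits left to left if their run has sign $+$, and left to right otherwise.

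**Lemma 5.** *Let $P$ be a plateau of value $r$.*

- (a) *If $\operatorname{ord}P<r$, then $P$ is matched. Matched plateaus have the same order.*
- (b) *Matched exits have the same type, direction and number $m$. If open, they have the same width function. A terminal exit at $\gamma_i$ is matched with the one at $\gamma_i'$.*
- (c) *The zones of matched exits satisfy $\langle E,E'\rangle=r$. If the exits are not blocked, every stable arc of $E$ has a partner in $E'$.*

*Proof.* (a) Let $a<b$ in $P$ and $\langle a,b\rangle<s<r$. Choose $a_1,b_1\in[a,b]$ with $\langle a,a_1\rangle=\langle b,b_1\rangle=s$. The balls $B(a_1)$ and $B(b_1)$ contain neither $a$ nor $b$, so $a_1$ and $b_1$ are stable. Their partners lie in $P'$ and have tangency order $\langle a_1,b_1\rangle=\langle a,b\rangle$.

Thus $\operatorname{ord}P'\le\operatorname{ord}P$ when $\operatorname{ord}P<r$. This also holds when $\operatorname{ord}P=r$, since $\operatorname{ord}P'\le r$. Symmetry gives equality.

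(b) By Lemmas 2 and 4, open exits match open ones and blocked exits match blocked ones.

Suppose the right exit of $P$ is terminal. The last bead of its run $R$ contains $\gamma_2$, hence $\gamma_2'$ by normality. So it is also the last bead of $N(R)$. The sign is therefore $+$, and the right exit of $P'$ is terminal. The same argument applies at $\gamma_1$ and from $T'$ to $T$. By elimination, drops match drops.

At drops and blocked exits, $m=r$ and the type determines the direction. At open exits, the plateaus just beyond $P$ are matched with those just beyond $P'$. They have equal values and, by (a), equal orders. So the directions and width functions agree, and hence so do the numbers $m$.

(c) Always $\langle E,E'\rangle\le r$. At a drop or terminal exit, $E$ and $E'$ lie in the same bead.

At an open exit, take any $a\in E\cap P^\circ$, and let $x$ approach $P$ from beyond. Their partners satisfy $\langle a',x'\rangle=\langle a,x\rangle\to m$, so $a'\in E'$.

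At a blocked exit, let $a\in P^\circ$ move towards the exit. Its partner $a'$ moves towards the matched exit. By Lemma 4,
$$\langle\lambda,\lambda'\rangle\ge\min(\langle\lambda,a\rangle,\ r,\ \langle a',\lambda'\rangle)\to r.\qquad∎$$

So matching preserves wideness. It also preserves smoothness, since a matched smooth plateau lies in a non-transversal core and has two open exits. Lemmas 3 and 5 now give the following.

> **(∗)** Matched plateaus of value $r$ contain the same number of pizza zones. Pair these zones, according to the matching of exits if there are two. Then paired zones satisfy $\operatorname{ord}D=\operatorname{ord}D'$ and $\langle D,D'\rangle=r$, and $D$ is a maximum zone exactly when $D'$ is.

**Proof of A(2).** By Lemma 3, a maximum zone $M$ meets the zone of no blocked exit. So it consists of stable arcs, and its plateau is matched. Thus (∗) restricts to a bijection $\sigma$ of maximum zones with the stated properties.

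For uniqueness, let $M''\ne\sigma(M)$ be another maximum zone of value $r$. Consider the slice that starts at the vertex of $\sigma(M)$ and leads towards $M''$. If it is sloped, let $x$ be its far end, so that $q(x)<r$. If it is flat, let $x$ be an arc of it with equal tangency orders to both ends.

In either case $x$ lies between the two zones, and $\langle\sigma(M),x\rangle<r$ by (1) or Lemma 3(a). So $\langle\sigma(M),M''\rangle<r$. Every arc of $M$ has a partner in $\sigma(M)$ by Lemma 5(c). Hence $\langle M,M''\rangle<r$. ∎

**Proof of A(3).** Flat slices correspond to wide plateaus, and all wide plateaus are matched by Lemma 5(a). This defines $\tau$ on flat slices, with the sign of the run. All claims follow from Lemma 5(a) and (∗).

Let $I$ be sloped and non-transversal, with core $C$. The interval $N(C)$ is a union of smooth plateaus. It contains no vertex, so it lies in the core $C'$ of a single slice $I'$. By Lemma 5(b), $I'$ has the same affine width function, so it is non-transversal too. By symmetry, $N(C')$ lies in a single core, and it contains $C$. Hence $N(C')=C$ and $N(C)=C'$, and so $q(I)=q(I')$.

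Put $\tau(I)=I'$, with the sign of the run containing $C$. By symmetry, $\tau$ is a bijection. Paired ends $\lambda\in I$ and $\lambda'\in I'$ have the same value $r$. Let $D,D'$ be their zones.

- Suppose that $\mu_I(r)<r$, or that $D$ is a maximum zone. Then the plateau of $\lambda$ is matched, and its exit into $I$ is open. The matched exit leads into $I'$. So $D$ and $D'$ are paired in (∗).
- Otherwise $\mu_I(r)=r$. Take $x\in C$ with $q(x)\to r$, and a partner $x'\in C'$. By (2), the orders $\langle\lambda,x\rangle$, $\langle x,x'\rangle$ and $\langle x',\lambda'\rangle$ all tend to $r$. So $\langle D,D'\rangle=r$. ∎

**Proof of A(4).** By (F2), $H$ induces bijections of arcs that preserve the linear orders, the tangency orders and $q$. Plateaus, exits, beads, runs and signs depend only on these structures. By Lemma 3 and the constructions above, so do the pizza data, $\sigma$ and the signed $\tau$. ∎

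## 6. Proof of Theorem B

Of Sections 3–5, this proof uses only Lemma 1.

**Coordinates.** We may choose the bi-Lipschitz chart $T_\beta\to T$ so that $x$ is the distance to $0$. Here is a proof. Start with any chart, and let $\rho\ge cx$, with $c>0$, be that distance. The field $\xi=\partial_x+\beta(y/x)\partial_y$ is tangent to the curves $y=ux^\beta$, $0\le u\le1$.

Along any arc $(x,y(x))$ we have $y'-\beta y/x\to0$ and $d\rho/dx\to\lim\rho/x\ge c$. Since $\nabla\rho$ is bounded, curve selection gives $\xi\rho\ge c/2$ near $0$ wherever $\rho$ is $C^1$. By continuity, $\rho$ grows at rate at least $c/2$ along all the curves $y=ux^\beta$.

So $(x,u)\mapsto(\rho,u)$ is bi-Lipschitz, because the Euclidean distance on $T_\beta$ is comparable to $|x-\tilde x|+\min(x,\tilde x)^\beta|u-\tilde u|$. Composing with its inverse gives the chart. We use such coordinates $(x,y)$ on both triangles.

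**The nearest-point map.** For $w\in T$, choose definably a point $w^*\in T'$ nearest to $w$ among those of norm $|w|$. On the boundary, put $\gamma_i(t)^*=\gamma_i'(t)$ instead. For each arc $a$, the arc $a^*$ is a partner of $a$. So $|w-w^*|\lesssim f(w)$ by curve selection. On the boundary, normality also gives $|w-w^*|\lesssim g(w^*)$.

Put $z(w)=y(w^*)$. Let $e=0$ on the boundary arcs and $e=f$ elsewhere. For two points $w,v\in T$, write $\Delta x=x(w)-x(v)$, and similarly $\Delta y$ and $\Delta z$. Put $\delta=|\Delta x|+e(w)+e(v)$. We claim that
$$|\Delta z|\lesssim|\Delta y|+\delta,\qquad|\Delta y|\lesssim|\Delta z|+\delta.\tag{4}$$

If both points are on the boundary, then $\Delta z=\Delta y$. Otherwise, say $w$ is interior, so that $|w-w^*|\lesssim\delta$. We also have
$$|v-v^*|\lesssim\delta+\min(|w-v|,|w^*-v^*|).$$
This is clear if $v$ is interior. On the boundary it follows from $f(v)\le|v-w|+f(w)$ and $g(v^*)\le|v^*-w^*|+|w^*-w|$. The triangle inequality now gives (4).

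Next we claim that
$$|\Delta y|\lesssim\delta\qquad\text{when }\Delta x=0\text{ and }\Delta y\,\Delta z<0.\tag{5}$$
Such points are both interior. If (5) fails, curve selection gives arcs $a<b$ with $b^*<a^*$ and $\langle a,b\rangle<\min(q(a),q(b))$.

Since $T$ is elementary, $q$ is monotone on $V$. Reversing both orientations and exchanging $a,b$ if necessary, assume it is non-increasing. As $\gamma_1'\le b^*<a^*$, Lemma 1 makes $b^*$ a partner of some $c\le a$. Then $\langle c,b^*\rangle=q(c)\ge q(b)=\langle b,b^*\rangle$. So $\langle a,b\rangle\ge\langle c,b\rangle\ge q(b)$, a contradiction.

It follows that there are constants $K,L\ge1$ such that, for all $w,v$ near $0$,
$$\Delta z\le\omega(\Delta y)+K\delta,\qquad\text{where }\omega(s)=\max(Ls,\ s/L).\tag{6}$$
To see this, first let $\Delta x=0$. If $\Delta y\ge0$, use the first inequality in (4). If $\Delta y<0$ and $\Delta z\le0$, use the second. If $\Delta y<0<\Delta z$, both differences are $O(\delta)$ by (5) and (4).

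In general, slide $v$ along its curve $y=ux^\beta$ until $\Delta x=0$. This changes $y(v)$ and $e(v)$ by $O(\delta)$. By (4), it also changes $z(v)$ by $O(\delta)$. So (6) holds with a larger $K$.

**The formula.** With $v$ ranging over a fixed small representative of $T$, define
$$k(w)=\inf_v\Bigl[z(v)+Ke(v)+K|x(w)-x(v)|+\omega\bigl(y(w)-y(v)\bigr)\Bigr].\tag{7}$$
Taking $v=w$ gives $k\le z+Ke$, and (6) gives $k\ge z-Ke$. In particular, $k=y$ on the boundary.

The bracketed functions of $w$ are uniformly Lipschitz and increase in $y$ at rate at least $1/L$. Their infimum $k$ has the same properties. Hence $h(x,y)=(x,k(x,y))$ is a definable bi-Lipschitz homeomorphism $T\to T'$ with $h(\gamma_i)=\gamma_i'$. Moreover,
$$f(w)\le|h(w)-w|\lesssim|k(w)-z(w)|+|w^*-w|\lesssim f(w).$$

**Conclusion.** For $w,v\in T$ put $d=|h(w)-v|$. Then $|h(v)-v|\lesssim f(v)\le d$, so $|w-v|\lesssim|h(w)-h(v)|\lesssim d$. Also $f(w)\le|w-v|+d$. With the triangle inequality, this gives
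$$|h(w)-v|\asymp|w-v|+f(w).$$
So $v\mapsto(v,0)$, $h(w)\mapsto(w,f(w))$ is a well-defined outer bi-Lipschitz homeomorphism $T\cup T'\to T\cup\operatorname{graph}f$.

Taking the infimum over $v$ gives $g\circ h\asymp f$. Thus $h$ preserves $q$, and hence the width function. The same argument applied to $h^{-1}$ gives the statement about the graph of $g$. ∎

## Appendix. Agreement with the definitions of [BG]

**Pizza zones.** An arc of $[b,c]$ is *generic* if it has equal tangency orders with $b$ and $c$. In [BG], the zone of an interior vertex $\lambda=\lambda_\ell$ consists of the arcs that are generic, together with $\lambda$, in some subtriangle $[b,c]$ of its plateau $P$. It is $\{\lambda\}$ if there is no such subtriangle.

The two sides of $\lambda$ in $P$ have orders $\mu_\ell(q_\ell)$ and $\mu_{\ell+1}(q_\ell)$. So any such $[b,c]$ has order at least $\nu_\ell$ and lies in our zone.

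Conversely, let $\nu_\ell<\infty$ and let $a$ lie in our zone, say $a\ge\lambda$. Choose $c\in[a,\lambda_{\ell+1}]$ with $\langle a,c\rangle=\nu_\ell$ and $\langle c,\lambda_{\ell+1}\rangle=\langle a,\lambda_{\ell+1}\rangle$. Then $c\in P$, by (2) if the slice is sloped. In the same way choose $b<\lambda$ in $P$ with $\langle b,\lambda\rangle=\nu_\ell$. Both $a$ and $\lambda$ are generic in $[b,c]$.

**Equivalence of pizzas.** Our data determine the exponent $\min\mu_\ell$ of each slice and the end where its width is largest. Slices of equal exponent are bi-Lipschitz equivalent. So equal data give equivalent pizzas in the sense of [BG].

**The map τ.** In [BG], $\tau$ is constructed by sending a plateau of value $r$ and order less than $r$ to the plateau containing the partners of its arcs of depth less than $r$. Such arcs are generic in a subtriangle of the plateau of order less than $r$, so they are stable. Hence this is our matching.

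The signs also agree, since only one pairing of the ends of $I$ and $\tau(I)$ can satisfy A(3). For sloped slices, the two end values differ. For flat slices, the two end zones have tangency order $\operatorname{ord}P<\min(r,m_-,m_+)$.

The numerical conditions in A(3) alone need not determine $\tau$. For example, let $T=\{|y|\le x\}$ and let $T'$ be the graph of $y^2/x$ over $T$. Either half of $T'$ satisfies them for either half of $T$. The uniqueness in [BG, Proposition 4.7] should therefore be read as referring to the construction.

**The degenerate case.** If $q\equiv r<\beta=\beta'$, the wording of [BG] makes both single slices non-transversal. With that convention, $\tau$ is the unique bijection between them, with sign $+$, and Theorem A is again trivial.
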